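\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\renewcommand\S{{\mathcal S}}
\def\red{\operatorname{st}}
\def\tr{\operatorname{tr}}
\def\eps{\varepsilon}

\title{Pivots, poles and entire functions\\ for consecutive patterns in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde and Noy asked whether the inverse of the exponential generating function for permutations avoiding a consecutive pattern is always entire. We show that it is not. The pattern $265143$ is a counterexample, and so are more than one tenth of all patterns of each large length.

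We also identify the deciding property, which is the existence of a value that we call a pivot. For every pattern, the inverse of the generating function that counts occurrences is entire for all values of the marking variable if and only if the pattern has a pivot. For avoidance, where clusters are counted with signs, we prove that the same criterion is correct for more than $99.5\%$ of the patterns of each large length.
\end{abstract}

\section{Introduction}

In this paper we study when the inverse of the generating function of a consecutive pattern is an entire function. Let $P_\sigma(u,z)$ be the exponential generating function for permutations, with $u$ marking occurrences of the pattern $\sigma$, and let $\omega_\sigma(u,z)=1/P_\sigma(u,z)$. Elizalde and Noy~\cite{EN} proved that $\omega_\sigma(u,z)$ is entire in $z$ whenever the posets associated to the clusters of $\sigma$ contain chains of linear length. This covers the patterns that begin with $1$ and the non-overlapping patterns, which form about $36.4\%$ of all patterns~\cite{Bon}. They also found that $\omega_{2413}(2,z)$ is not entire. At $u=0$, however, clusters are counted with alternating signs, and they asked whether $\omega_\sigma(0,z)$ is entire for every $\sigma$ \cite[Question 7.2]{EN}. The question is repeated in the survey~\cite{Eli}. Ehrenborg~\cite{Ehr} gave a partial answer: $P_\sigma(0,z)$ is meromorphic in the plane, so the question is whether it can have a zero.

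We answer the question in the negative. We first introduce pivots, which can be found by comparing the prefixes and suffixes of a pattern. We prove that $\omega_\sigma(u,z)$ is entire for all $u$ exactly when $\sigma$ has a pivot, and that otherwise it fails to be entire for almost every real $u$ (Theorem~\ref{thm:pivot}). A parity argument then produces explicit counterexamples at $u=0$ (Corollary~\ref{cor:example}).

For a general pattern without a pivot, the difficulty is to rule out cancellation at a prescribed value such as $u=0$. Our main result (Theorem~\ref{thm:main}) does this for almost all patterns in a class that we call narrow. The resulting picture for patterns of large length is the following (Theorem~\ref{thm:proportion}). More than $84\%$ of them have a pivot, so $\omega_\sigma(0,z)$ is entire. For more than $10\%$ of them, $\omega_\sigma(0,z)$ has a pole. The classification at $u=0$ is not complete, but the patterns that we leave undecided are fewer than $0.5\%$.

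The proof compares two estimates for the coefficients of index about $\kappa m^2$, where $m$ is the length of the pattern and $\kappa$ is a large constant. On one hand, in this range the length of a typical cluster determines its sign, so some coefficient is large. On the other hand, a bound on a Fredholm determinant shows that all these coefficients would be small if there were no poles. Integral operators were introduced in this subject by Ehrenborg, Kitaev and Perry~\cite{EKP}. Our operator is different, and it extends to arbitrary short overlaps the integrals used by Lee and Sah~\cite{LS} for non-overlapping patterns. The passage to a maximization problem as $m\to\infty$ is a zero-temperature limit, as in ergodic optimization~\cite{Jen}.

The rest of this section fixes notation. Pivots are the subject of Section~\ref{sec:pivot}. The main theorem is stated in Section~\ref{sec:long} and proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. In Section~\ref{sec:proportion} we count the patterns to which it applies, and the last section lists open problems.

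\subsection{Consecutive patterns and their borders}

If $x_1,\dots,x_m$ are distinct real numbers, $\red(x_1\cdots x_m)$ denotes the permutation in $\S_m$ with the same relative order. An occurrence of $\sigma\in\S_m$ in a sequence is a block of $m$ adjacent entries whose reduction is $\sigma$. We always assume that $m\ge2$. Writing $c_\sigma(\pi)$ for the number of occurrences in $\pi$, we have
$$P_\sigma(u,z)=\sum_{n\ge0}\sum_{\pi\in\S_n}u^{c_\sigma(\pi)}\frac{z^n}{n!}.$$
An integer $\ell$ with $1\le\ell<m$ is a \emph{border} of $\sigma$ if $\red(\sigma_1\cdots\sigma_\ell)=\red(\sigma_{m-\ell+1}\cdots\sigma_m)$. The borders are the possible numbers of entries shared by two overlapping occurrences, and $1$ is always a border. In the notation of~\cite{EN}, the overlap set $O_\sigma$ consists of the numbers $m-\ell$.

\subsection{Clusters and words}

A $k$-cluster is a permutation with $k$ marked occurrences of $\sigma$ that cover all its entries, each of them overlapping the next. Let $r_{n,k}$ be the number of $k$-clusters of length $n$. The cluster method of Goulden and Jackson~\cite{GJ}, in the form given in \cite[Theorem 1.1]{EN}, states that
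\begin{equation}\label{eq:GJ}
\omega_\sigma(u,z)=1-z-R_\sigma(u-1,z),\qquad\text{where}\quad R_\sigma(t,z)=\sum_{n,k}r_{n,k}t^k\frac{z^n}{n!}.
\end{equation}

The \emph{word} of a $k$-cluster is $w=\ell_1\cdots\ell_k$, where $\ell_j$ is the number of entries shared by the marked occurrences $j$ and $j+1$, and $\ell_k=1$ by convention. Every sequence of borders ending in $1$ is the word of some cluster. If $d(w)=\ell_1+\dots+\ell_k$, the length of the cluster is
$$n=km-d(w)+1.$$
A \emph{realization} of $w$ is a point of $(0,1)^n$ having occurrences of $\sigma$ in the positions prescribed by $w$. The realizations form an open set, whose volume is the number of clusters with word $w$ divided by $n!$.

\section{Pivots}\label{sec:pivot}

\subsection{The criterion}

\begin{definition}
Let $\sigma\in\S_m$ with $\sigma_1<\sigma_m$. An integer $q$ is a \emph{pivot} of $\sigma$ if, for every border $\ell$, there is some $i\le\ell$ such that
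\begin{equation}\label{eq:pivot}
\sigma_i\le q\le\sigma_{m-\ell+i}.
\end{equation}
If $\sigma_1>\sigma_m$, we use the same definition with both inequalities reversed.
\end{definition}

Having a pivot is invariant under reversal and complementation. Patterns without a pivot have clusters whose two ends can be placed freely.

\begin{lemma}\label{lem:connect}
If $\sigma$ has no pivot, there is a word $w^*$ such that, for all $x,y\in(0,1)$, some realization of $w^*$ begins with $x$ and ends with $y$.
\end{lemma}

\begin{proof}
By complementation we may assume that $\sigma_1<\sigma_m$. Choose a cluster $\pi$ that maximizes the number of entries of the last marked occurrence that are smaller than $\pi_1$, and call this number $q-1$.

Suppose that $q\le m$. Since $q$ is not a pivot, there is a border $\ell$ for which \eqref{eq:pivot} fails for all $i$. Append to $\pi$ a new occurrence sharing $\ell$ entries with the last one. A shared entry whose rank in the new occurrence is at most $q$ has rank less than $q$ in the old one, so it is smaller than $\pi_1$. Insert the new entries by increasing rank, placing each one immediately above the entry of the preceding rank, or below everything if its rank is $1$. Then the $q$ smallest entries of the new occurrence are smaller than $\pi_1$, contradicting the choice of $\pi$.

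Hence $q=m+1$, and in particular the last entry of $\pi$ is smaller than the first. Let $w^*$ be the letter $1$ followed by the word of $\pi$. Given $x$ and $y$, choose $x'\in(0,1)$ larger than both. Realize $\sigma$ by a sequence going from $x$ to $x'$, and $\pi$ by a sequence going from $x'$ to $y$.
\end{proof}

\begin{theorem}\label{thm:pivot}
For every pattern $\sigma\in\S_m$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma$ has a pivot;
\item[(b)] $\omega_\sigma(u,z)$ is entire in $z$ for every $u\in\mathbb C$;
\item[(c)] $\omega_\sigma(u,z)$ is entire in $z$ for a set of real $u$ of positive measure;
\item[(d)] $\omega_\sigma(u,z)$ is entire in $z$ for some real $u>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ be a pivot, and assume that $\sigma_1<\sigma_m$. Consider two successive marked occurrences in a cluster. By~\eqref{eq:pivot}, they share an entry whose rank is at least $q$ in the first and at most $q$ in the second, and these two ranks are different. Thus the $q$th smallest entries of the $k$ marked occurrences form a strictly increasing sequence. We conclude as in \cite[Theorem 6.1]{EN}: the realizations of each word with $k$ letters have volume at most $1/k!$, so $R_\sigma(t,z)$ is dominated by
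$$\sum_{k\ge1}\frac{\left(m|t|\max\{1,|z|\}^m\right)^k}{k!}.$$
This shows that (a) implies (b), which clearly implies (c).

Assume (c). The coefficient $a_n(t)$ of $z^n$ in $R_\sigma(t,z)$ is a polynomial of degree at most $n$. By Egorov's theorem, $|a_n(t)|^{1/n}\to0$ uniformly on a bounded set $E\subset\mathbb R$ of positive measure. The Remez inequality \cite[Section 5.1]{BE} gives $|a_n(1)|\le C^n\sup_E|a_n|$, with $C$ depending only on $E$. Hence (d) holds with $u=2$.

Finally, suppose that $\sigma$ has no pivot. Take a realization of $w^*$ that begins and ends with $1/2$, and let $N+1$ be its length. Gluing $j$ copies end to end gives a realization of $(w^*)^j$ of length $jN+1$. For some $\eps>0$ independent of $j$, it remains a realization when each entry is moved by less than $\eps$.Its word has $jk$ letters, where $k$ is the number of letters of $w^*$, and so $a_{jN+1}(t)\ge t^{jk}\eps^{jN+1}$ for $t>0$. Therefore (d) fails.
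\end{proof}

\subsection{Examples}

If $\sigma_1=1$, or if $\sigma$ is non-overlapping, then $\sigma_1$ is a pivot. The pattern $2143$ has pivot $2$. Thus the cases known to be entire in~\cite{EN} are instances of Theorem~\ref{thm:pivot}. The only patterns of length $4$ without a pivot are $2413$ and $3142$.

\begin{corollary}\label{cor:example}
Suppose that $m-\ell$ is odd for every border $\ell$ of $\sigma\in\S_m$. Then $\omega_\sigma(0,z)$ is entire if and only if $\sigma$ has a pivot. In particular, $\omega_{265143}(0,z)$ is not entire.
\end{corollary}

\begin{proof}
The length of a $k$-cluster satisfies $n-1=\sum_j(m-\ell_j)\equiv k\pmod 2$. It follows that $R_\sigma(-1,z)=-R_\sigma(1,-z)$, and Theorem~\ref{thm:pivot} applies. The borders of $265143$ are $1$ and $3$. Here $\sigma_1<\sigma_6$, but $\sigma_i>\sigma_{i+3}$ for $i=1,2,3$, so there is no pivot.
\end{proof}

\section{Long patterns}\label{sec:long}

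\subsection{The main theorem}

We say that $\sigma$ is \emph{narrow} if no periodic sequence of real numbers contains an infinite succession of occurrences of $\sigma$, each sharing at least three entries with the next.

For instance, suppose that $\sigma$ has at most one border $\ell\ge3$, and that $\ell\le m/2$ if it exists. Then $\sigma$ is narrow, because along such a succession the smallest shared entry would be strictly monotone. We will see in Section~\ref{sec:proportion} that more than $99.5\%$ of long patterns are of this kind.

\begin{theorem}\label{thm:main}
Fix a complex number $u\ne1$. As $m\to\infty$, all but $o(m!)$ of the narrow patterns $\sigma\in\S_m$ have the following property: $\omega_\sigma(u,z)$ is an entire function of $z$ if and only if $\sigma$ has a pivot.
\end{theorem}

We deduce this from a more precise statement. Fix an integer $L\ge1$ and distinct numbers $\alpha_1,\dots,\alpha_L,\beta_1,\dots,\beta_L\in(0,1)$. Call $\sigma\in\S_m$ \emph{adapted} to these data if all its borders are at most $L$, and
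\begin{equation}\label{eq:adapted}
\sigma_i=\lceil m\alpha_i\rceil,\qquad \sigma_{m+1-i}=\lceil m\beta_i\rceil\qquad(1\le i\le L).
\end{equation}

\begin{proposition}\label{prop:main}
Fix the above data and $t\in\mathbb C\setminus\{0\}$, and let $m$ be large enough. Suppose that $\sigma\in\S_m$ is adapted, narrow and has no pivot, and let $\varrho$ be the radius of convergence of $R_\sigma(|t|,z)$. Then the radius of convergence of $R_\sigma(t,z)$ is at most $(1+4/m)\varrho$, which is finite.
\end{proposition}

In other words, the signs hardly affect the radius of convergence. The restriction to short borders is harmless, by the following standard observation.

\begin{lemma}\label{lem:borders}
The proportion of patterns in $\S_m$ with a border larger than $L$ is at most $\sum_{\ell>L}1/\ell!+o(1)$.
\end{lemma}

\begin{proof}
An integer $\ell\le m/2$ is a border with probability $1/\ell!$. If $\ell>m/2$, choose a multiple $j$ of $m-\ell$ with $m/4\le j\le m/2$. When $\ell$ is a border, repeated shifts by $m-\ell$ show that $\sigma_1\cdots\sigma_j$ and $\sigma_{j+1}\cdots\sigma_{2j}$ have the same reduction. This has probability $1/j!=o(1/m)$.
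\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Patterns with a pivot are covered by Theorem~\ref{thm:pivot}. Fix $L$, and choose the $\alpha_i$ and $\beta_i$ independently and uniformly in $(0,1)$. With probability $1-o(1)$, the $2L$ integers in~\eqref{eq:adapted} are distinct. Conditionally on this event, filling in the other entries at random produces a uniform $\sigma\in\S_m$. Apply Proposition~\ref{prop:main} with $t=u-1$. By dominated convergence, the probability that $\sigma$ is a narrow exception with all its borders at most $L$ tends to $0$. Now let $L\to\infty$ and use Lemma~\ref{lem:borders}.
\end{proof}

From here to the end of Section~\ref{sec:upper}, $\sigma$ satisfies the hypotheses of Proposition~\ref{prop:main} and $m$ is large. The relative order of the entries in~\eqref{eq:adapted}, and hence the set of borders, does not depend on $m$. The letters $c$ and $C$ denote positive constants that may change from line to line. These constants, and those implied by $O(\cdot)$ and $\asymp$, depend only on the fixed data and on $t$.

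\subsection{Clusters as paths}

Let $X$ be the disjoint union of the cubes $X_\ell=[0,1]^\ell$, over all borders $\ell$, with Lebesgue measure. A point of $X_\ell$ will record, in increasing order, the $\ell$ entries shared by two occurrences.

Let $x\in X_\ell$, $y\in X_{\ell'}$ and $p=\ell+\ell'$. List the first $\ell$ and the last $\ell'$ entries of $\sigma$ as $v_1<\dots<v_p$, and set $v_0=0$ and $v_{p+1}=m+1$. The number of values strictly between $v_i$ and $v_{i+1}$ is
$$n_i=m\theta_i+O(1),$$
where the $\theta_i$ are positive, independent of $m$, and add up to $1$. In this list, replace the $j$th smallest of the first $\ell$ entries by $x_j$, the $j$th smallest of the last $\ell'$ entries by $y_j$, and $v_{p+1}$ by $1$. We call the differences $g_0,\dots,g_p$ of consecutive terms the \emph{gaps} of $(x,y)$. They are affine functions of $(x,y)$, and they add up to $1$. We write $x\to y$ if all the gaps are positive. This relation does not depend on $m$. When $x\to y$, define
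$$Q(x,y)=m!\prod_{i=0}^p\frac{g_i^{n_i}}{n_i!},\qquad \Phi(x,y)=\sum_{i=0}^p\theta_i\log\frac{g_i}{\theta_i}.$$
Otherwise, set $Q=0$ and $\Phi=-\infty$.

The quantity $Q(x,y)/m!$ is the volume of the set of ways to complete $x$ and $y$ to an occurrence of $\sigma$. In particular, its integral over $y\in X_{\ell'}$ does not depend on $\ell'$, and similarly for $x$. For a word $w=\ell_1\cdots\ell_k$, put $\ell_0=1$ and
\begin{equation}\label{eq:V}
V(w)=\int\prod_{j=1}^kQ(x^{j-1},x^j)\,dx^0\cdots dx^k,\qquad x^j\in X_{\ell_j}.
\end{equation}
Then $V(w)/m!^k$ is the volume of the set of realizations of $w$. Let
$$Z_k(v)=\sum_w v^{d(w)}V(w),$$
summing over the words with $k$ letters, and let $Z_0=1$. We have
\begin{equation}\label{eq:RZ}
R_\sigma(t,z)=z\sum_{k\ge1}\left(\frac{tz^m}{m!}\right)^kZ_k(1/z).
\end{equation}

The multinomial theorem gives $Q\le m^{2L}$, and Jensen's inequality gives $\Phi\le0$. By Stirling's formula, $m!/\prod_i n_i!\asymp m^{p/2}\prod_i\theta_i^{-m\theta_i}$. Since positive gaps are at most $1$, it follows that
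\begin{equation}\label{eq:stirling}
c\,m^{p/2}e^{(m+C)\Phi}\le Q\le C\,m^{p/2}e^{(m-C)\Phi}.
\end{equation}
We will repeatedly use this consequence:
\begin{equation}\label{eq:smallgap}
\text{for every $D$ there is $\eps>0$ such that $Q(x,y)\le e^{-Dm}$ if some gap is less than $\eps$.}
\end{equation}

\subsection{Growth rates}

Let $\mu(v)=\limsup_kZ_k(v)^{1/k}$. The absence of a pivot is used in the next lemma.

\begin{lemma}\label{lem:growth}
Uniformly for $m^{-2}\le v\le1$ and $k\ge0$, we have $e^{-Cm}\le\mu(v)\le Lm^{2L}$ and
$$e^{-Cm}\mu(v)^k\le Z_k(v)\le e^{Cm}\mu(v)^k.$$
\end{lemma}

\begin{proof}
The upper bound on $\mu$ is clear. By Lemma~\ref{lem:connect}, any two interior points of $X_1$ are joined by a path $x^0\to\dots\to x^J$ with word $w^*$. Since the relation $\to$ is independent of $m$, we can use the same $w^*$ for all $m$. Fix $\eps\in(0,1/2)$. By compactness and~\eqref{eq:stirling}, the integral~\eqref{eq:V} for $w^*$, with the two ends held fixed anywhere in $[\eps,1-\eps]$, is at least $e^{-C(\eps)m}$.

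Let $Z_k'$ be the contribution to $Z_k$ of the paths with both ends in $[\eps,1-\eps]$. Joining two such paths through $w^*$ gives $Z'_{k+k'+J}\ge e^{-C(\eps)m}Z'_kZ'_{k'}$. Iterating this inequality, we get
\begin{equation}\label{eq:super}
Z'_k\le e^{C(\eps)m}\mu^{k+J}.
\end{equation}
The case $k=J$, $\eps=1/4$ shows that $\mu\ge e^{-Cm}$.

If an end of a path is not in $[\eps,1-\eps]$, the adjacent step has a gap less than $\eps$. Removing this step and using~\eqref{eq:smallgap}, we obtain $Z_k\le Z'_k+\frac\mu2Z_{k-1}$ for a small enough fixed $\eps$. Together with~\eqref{eq:super}, this proves the upper bound on $Z_k$.

Bounding one factor of~\eqref{eq:V} by $m^{2L}$ gives $Z_{k+k'+1}\le e^{Cm}Z_kZ_{k'}$. Thus the sequence $e^{Cm}Z_{k-1}$ is submultiplicative, and so it is at least $\mu^k$. The lower bound follows.
\end{proof}

Since $k\le d(w)\le Lk$, the function $r\mapsto|t|r^m\mu(1/r)/m!$ is continuous and strictly increasing. By~\eqref{eq:RZ} and the bounds on $\mu$, we deduce that
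\begin{equation}\label{eq:rho}
\frac{|t|\varrho^m}{m!}\,\mu(1/\varrho)=1\qquad\text{and}\qquad\varrho\asymp m.
\end{equation}

\section{A range without cancellation}\label{sec:lower}

Let $a_n$ be the coefficient of $z^n$ in $R_\sigma(t,z)$. For a word with $k$ letters, define its weight to be
$$W(w)=\frac{\varrho^{-d(w)}V(w)}{\mu(1/\varrho)^k}.$$
By~\eqref{eq:RZ} and~\eqref{eq:rho},
\begin{equation}\label{eq:an}
a_n\varrho^{n-1}=\sum_k\left(\frac t{|t|}\right)^k\sum_{d(w)=km-n+1}W(w),
\end{equation}
where the inner sum is over words with $k$ letters. We will show that $d(w)/k$ is so concentrated that, for suitable $n$, one value of $k$ dominates this sum.

Let $S(w)\le0$ be the maximum of $\sum_j\Phi(x^{j-1},x^j)$ over all paths with word $w$.

\begin{lemma}\label{lem:laplace}
For every word $w$ with $k$ letters,
$$\log V(w)=mS(w)+\tfrac12d(w)\log m+O(k+|S(w)|+\log m).$$
\end{lemma}

\begin{proof}
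Insert~\eqref{eq:stirling} in~\eqref{eq:V}. The factors $m^{p/2}$ multiply to $m^{d(w)}$, and there are $d(w)+1$ variables of integration. The Hessian of $\Phi$ is $-\sum_i\theta_i(dg_i)^2/g_i^2$. It is uniformly negative definite, because the gaps determine $(x,y)$ and are at most $1$. Comparison with a Gaussian centered at the maximizing path gives the upper bound.

For the lower bound, let $\delta_j$ be the smallest gap in step $j$ of the maximizing path, with $\delta_0=\delta_{k+1}=1$. The definition of $\Phi$ shows that $\sum_j|\log\delta_j|=O(k+|S(w)|)$. If each coordinate of each $x^j$ is moved by at most $m^{-1/2}\delta_j\delta_{j+1}$, every gap changes by a relative amount at most $2m^{-1/2}$. The gradient vanishes at the maximum, so $\sum_j\Phi$ decreases by $O(k/m)$. It suffices to integrate over this box.
\end{proof}

\begin{lemma}\label{lem:concentration}
There is $\lambda\in[1,L]$, independent of $m$, with the following property. For every fixed $\eta>0$, all large enough $m$, and all $k$, the words with $k$ letters and $|d(w)-\lambda k|>\eta k$ have total weight at most $e^{Cm}m^{-\eta k/8}$.
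\end{lemma}

\begin{proof}
For real $s$, let
$$\psi(s)=\limsup_{k\to\infty}\frac1k\max_w\,\bigl(S(w)-s\,d(w)\bigr),$$
where the maximum is over words with $k$ letters. This function does not depend on $m$. It is finite, as the powers of $w^*$ show, and it is convex with slopes in $[-L,-1]$. Let $-\lambda$ be its right derivative at $0$.

Write $v\in[m^{-2},1]$ as $v=m^{-1/2}e^{-ms}$. By Lemma~\ref{lem:laplace},
$$v^{d(w)}V(w)=\exp\Bigl(m\bigl(S(w)-s\,d(w)\bigr)+O(k+|S(w)|+\log m)\Bigr).$$
There are at most $L^k$ words. For a large enough constant $C$, those with $S(w)<-Ck$ do not affect the growth rate of the sum. Hence $\log\mu(v)=m\psi(s)+O(1)$.

By~\eqref{eq:rho}, the value $v=1/\varrho$ corresponds to $ms=\frac12\log m+O(1)$, and $v=m^{\pm1/4}/\varrho$ corresponds to $ms=(\frac12\mp\frac14)\log m+O(1)$. All three values of $s$ are positive and tend to $0$, so a possible corner of $\psi$ at the origin plays no role. Using $\psi(s)=\psi(0)-\lambda s+o(s)$, we get
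$$\frac{\mu(m^{\pm1/4}/\varrho)}{\mu(1/\varrho)}=m^{\pm\lambda/4+o(1)}.$$
Lemma~\ref{lem:growth} now gives
$$\sum_wW(w)\,m^{\pm(d(w)-\lambda k)/4}\le e^{Cm}m^{k\,o(1)},$$
where the $o(1)$ depends only on $m$. The result follows from Markov's inequality.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a constant $C_1$ such that, for every integer $\kappa\ge1$ and every $m\ge m_0(\kappa)$, some $n\ge\kappa m(m-L)$ satisfies $|a_n|\varrho^n\ge e^{-C_1m}$.
\end{proposition}

\begin{proof}
Take $k=\kappa m$ and $\eta=1/(3\kappa)$. The words with $k$ letters have total weight at least $e^{-Cm}$, by Lemma~\ref{lem:growth}. Those in Lemma~\ref{lem:concentration} contribute at most $e^{Cm}m^{-m/24}$, which is negligible in comparison. Since $d(w)$ takes at most $Lk$ values, there is an integer $d$ with $|d-\lambda k|\le m/3$ such that the words with $d(w)=d$ have total weight at least $e^{-(C+1)m}$. The constant $C$ does not depend on $\kappa$.

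Let $n=km-d+1$, and suppose that a word $w'$ with $k'\ne k$ letters also contributes to~\eqref{eq:an}. Then $d(w')=d+(k'-k)m$. The inequalities $k'(m-L)\le n-1\le k'm$ give $k'=k+O(\kappa)$. For large $m$,
$$|d(w')-\lambda k'|\ge(m-\lambda)|k'-k|-\frac m3\ge\frac m2>\eta k'.$$
By Lemma~\ref{lem:concentration}, all such words together have weight at most $m^{-m/30}$ for large $m$. They cannot cancel the term indexed by $k$ in~\eqref{eq:an}.
\end{proof}

\section{The coefficients in the absence of poles}\label{sec:upper}

In this section we write $R_\sigma(t,z)$ as a quotient of two functions of size $e^{O(m)}$ on a disc of radius slightly larger than $\varrho$. To achieve this size, we observe the paths only when they visit the cubes of dimension at most two. Let $Y\subseteq X$ be the union of these cubes.

\subsection{A substochastic kernel}

Consider the kernel
$$K_z(x,y)=\frac{t\,z^{m-\ell}}{m!}\,Q(x,y)\qquad(y\in X_\ell).$$
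We identify a kernel with its integral operator. If $\chi$ is the indicator function of $X_1$, then~\eqref{eq:RZ} becomes
\begin{equation}\label{eq:RK}
R_\sigma(t,z)=z\sum_{k\ge1}\int\chi\,K_z^k\chi.
\end{equation}
Let $M(x,y)=|K_z(x,y)|$ for $|z|=(1-1/m)\varrho$, and define the function $h=\sum_{k\ge0}M^k\mathbf 1$ on $X$. We bound the first factor in $M^{k+1}\mathbf 1$ by $e^{Cm}$, and then use Lemma~\ref{lem:growth}, equation~\eqref{eq:rho}, and the inequality $(1-1/m)^{m-L}\le1/2$. This gives $M^{k+1}\mathbf 1\le e^{Cm}2^{-k}$. Therefore
\begin{equation}\label{eq:h}
1\le h\le e^{Cm}\qquad\text{and}\qquad h=\mathbf 1+Mh.
\end{equation}
In particular, the Doob transform $M(x,y)h(y)/h(x)$ is substochastic: its integral over $y$ is at most $1$.

\begin{lemma}\label{lem:density}
For all $x\in X$ and $y\in Y$, we have $M(x,y)h(y)/h(x)\le Cm$.
\end{lemma}

\begin{proof}
Let $y$ range over $X_\ell$, where $\ell\le2$. For fixed $x$ and $y'$, let $F(y)$ be either $M(x,y)$ or $M(x,y)M(y,y')$. Given $D$, we claim that
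\begin{equation}\label{eq:F}
\max F\le C(D)\,m\int_{X_\ell}F+e^{-Dm}.
\end{equation}
Consider a point where $F$ is maximal. If some gap involved in $F$ is less than $\eps$ there, then $\max F\le e^{-Dm}$ for a suitable $\eps=\eps(D)$, by~\eqref{eq:smallgap} and the bound $M\le e^{Cm}Q$. Otherwise, $\log F$ has gradient zero at this point, and its second derivatives are $O(m/\eps^2)$ within distance $\eps/4$. Thus $F\ge\frac12\max F$ on a cube of side $c(\eps)m^{-1/2}$. Since $\ell\le2$, the claim follows.

Now apply~\eqref{eq:F} to both terms of
$$M(x,y)h(y)=M(x,y)+\int M(x,y)M(y,y')h(y')\,dy'.$$
For a large enough constant $D$, \eqref{eq:h} shows that the error terms add up to at most $1$. We obtain $M(x,y)h(y)\le Cm\,(Mh)(x)+1\le Cm\,h(x)$.
\end{proof}

For $x,y\in Y$ and $j\ge1$, define
$$G_z^{(j)}(x,y)=\frac{h(y)}{h(x)}\int_{(X\setminus Y)^{j-1}}K_z(x,x^1)K_z(x^1,x^2)\cdots K_z(x^{j-1},y)\,dx^1\cdots dx^{j-1},$$
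and let $G_z=\sum_{j\ge1}G_z^{(j)}$. This is the kernel of the first return to $Y$. The next lemma is the only place where we use that $\sigma$ is narrow.

\begin{lemma}\label{lem:G}
The kernel $G_z$ is analytic in $z$ for $|z|\le(1+4/m)\varrho$, and on this disc
$$|G_z(x,y)|\le Cm,\qquad\int_Y|G_z(x,y)|\,dy\le C.$$
If $|z|\le(1-2/m)\varrho$, the last integral is at most $1/2$.
\end{lemma}

\begin{proof}
Suppose first that $|z|=(1-1/m)\varrho$. Substochasticity gives $\sum_j\int|G_z^{(j)}|\,dy\le1$, and Lemma~\ref{lem:density} applied to the last step gives $|G^{(j)}_z|\le Cm$. Passing to $|z|\le(1-2/m)\varrho$ multiplies $|K_z|$ by at most $1/2$, which proves the final statement. Passing to $|z|\le(1+5/m)\varrho$ multiplies $|K_z|$ by at most $e^7$. It is therefore enough to find a constant $J_1$ such that $|G_z^{(j)}|\le e^{-j}$ on this larger disc for all $j>J_1$.

The relation $\to$ has no cycle in $X\setminus Y$, since filling in the remaining entries of each occurrence along a cycle would contradict narrowness. Fix $\eps>0$ and a path in $X\setminus Y$, and call a step \emph{good} if all its gaps are at least $\eps$. Suppose that two good steps start at $x^i$ and $x^{i'}$, with $i<i'$. Then these points cannot lie in the same cube at distance less than $\eps/2$. If they did, we would have $x^{i'}\to x^{i+1}$, closing a cycle. By the pigeonhole principle, the number of good steps is at most some $J_0(\eps)$.

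Choosing $\eps$ as in~\eqref{eq:smallgap}, we conclude that
$$|G_z^{(j)}|\le e^{Cm(j+1)}e^{-Dm(j-J_0-2)},$$
where $C$ does not depend on $D$. Taking $D=C+2$ gives the required $J_1$.
\end{proof}

\subsection{The determinant}

We need the following classical facts; see \cite[Section XI.6]{DS} and \cite[Chapter 9]{Sim}. Let $G$ be a Hilbert--Schmidt operator, with norm $\|G\|_2$. The regularized determinant $\Delta=\det_2(I-G)$ depends analytically on $G$, and it vanishes exactly when $I-G$ is not invertible. It satisfies Carleman's inequalities
\begin{equation}\label{eq:carleman}
|\Delta|\le e^{\|G\|_2^2/2},\qquad|\Delta|\,\|(I-G)^{-1}\|\le e^{(1+\|G\|_2^2)/2}.
\end{equation}
If the spectral radius of $G$ is less than $1$, then $\Delta=\exp\bigl(-\sum_{j\ge2}\tr(G^j)/j\bigr)$.

\begin{proposition}\label{prop:upper}
There is a constant $C_2$ such that, if the radius of convergence of $R_\sigma(t,z)$ exceeds $(1+4/m)\varrho$, then
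$$|a_n|\varrho^n\le e^{C_2m}(1+1/m)^{-n}\qquad\text{for all }n.$$
\end{proposition}

\begin{proof}
Write $R(z)=R_\sigma(t,z)$ and $\Delta(z)=\det_2(I-G_z)$, where $G_z$ acts on $L^2(Y)$. Cutting the paths in~\eqref{eq:RK} at their visits to $Y$, we have
$$R(z)=z\int_Y\chi h\,\bigl((I-G_z)^{-1}-I\bigr)(\chi/h).$$
This holds for small $z$, and by analytic continuation at every point of the disc $|z|\le(1+4/m)\varrho$ where $\Delta(z)\ne0$. The two bounds of Lemma~\ref{lem:G} give $\|G_z\|_2^2\le Cm$. By~\eqref{eq:h} and~\eqref{eq:carleman}, on the whole disc we have
\begin{equation}\label{eq:quotient}
|\Delta(z)|\le e^{Cm},\qquad|\Delta(z)R(z)|\le e^{Cm}.
\end{equation}

Let $|z_0|=(1-2/m)\varrho$. By Lemma~\ref{lem:G}, the kernel of $G_{z_0}^j$ is bounded by $Cm\,2^{-j}$. Hence the spectral radius is at most $1/2$, the traces are $O(m2^{-j})$, and $|\Delta(z_0)|\ge e^{-Cm}$.

Consider the circle with center $z_0$ and radius $6\varrho/m$, which lies in the disc. The mean of $\log|\Delta|$ on this circle is at least $\log|\Delta(z_0)|\ge-Cm$. By~\eqref{eq:quotient} we have $\log^+|R|\le Cm-\log|\Delta|$, so the mean of $\log^+|R|$ is $O(m)$. Since $R$ has no poles, $\log^+|R|$ is subharmonic. The Poisson formula then gives $|R(z)|\le e^{Cm}$ for $|z-z_0|\le3\varrho/m$. As $z_0$ varies, these small discs cover the circle $|z|=(1+1/m)\varrho$, and Cauchy's inequality finishes the proof.
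\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
The radius $\varrho$ is finite by~\eqref{eq:rho}. Suppose that the radius of convergence of $R_\sigma(t,z)$ exceeds $(1+4/m)\varrho$. Fix an integer $\kappa$ with $2^\kappa>e^{C_1+C_2}$. For large $m$, the index $n$ given by Proposition~\ref{prop:lower} satisfies $(1+1/m)^n\ge2^{\kappa m}$. Proposition~\ref{prop:upper} now yields
$$e^{-C_1m}\le|a_n|\varrho^n\le e^{C_2m}2^{-\kappa m},$$
which contradicts the choice of $\kappa$.
\end{proof}

\section{The proportion of patterns of each kind}\label{sec:proportion}

\begin{theorem}\label{thm:proportion}
The proportion of patterns in $\S_m$ without a pivot tends to a limit $\gamma$, and $13/120\le\gamma<0.16$. For each fixed $u\neq1$, in particular for $u=0$, and for all large $m$, the following hold:
\begin{enumerate}
\item[(a)] for more than $99.5\%$ of the patterns $\sigma\in\S_m$, the function $\omega_\sigma(u,z)$ is entire if and only if $\sigma$ has a pivot;
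\item[(b)] $\omega_\sigma(u,z)$ is entire for more than $84\%$ of the patterns in $\S_m$, and it is not entire for more than $10\%$ of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma_L$ be the probability that no $q$ satisfies the pivot condition for all the borders $\ell\le L$. This event depends only on the relative order of the first $L$ and the last $L$ entries, so $\gamma_L$ is the same for all $m\ge2L$. By Lemma~\ref{lem:borders}, the limit $\gamma$ exists, and
$$\gamma_L\le\gamma\le\gamma_L+\sum_{\ell>L}\frac1{\ell!}.$$

The borders $\ell\le2$ exclude a pivot exactly when $\red(\sigma_1\sigma_2\sigma_{m-1}\sigma_m)$ is $2413$ or $3142$. Thus $\gamma_2=1/12$. To find $\gamma_3$, suppose that the first three and the last three entries both reduce to $\tau\in\S_3$. List these six entries in increasing order, writing $a$ for the former and $b$ for the latter. The arrangements that exclude a pivot and are not counted by $\gamma_2$ are
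$$bababa,\ babbaa,\ bbaaba\quad\text{if }\tau=123,\qquad\quad babaab,\ bababa,\ babbaa\quad\text{if }\tau=132.$$
By reversal and complementation, there are also three for each of the other choices of $\tau$. Hence $\gamma_3=1/12+18/720=13/120$, and $\gamma\le13/120+e-8/3<0.16$.

Next we bound the proportion of patterns that are not narrow. Apart from $o(m!)$ of them, they have at least two borders larger than $2$. If $\ell$ is the second smallest such border, then $\tau=\red(\sigma_1\cdots\sigma_\ell)$ has exactly one border larger than $2$. Each $\tau\in\S_\ell$ occurs at both ends of $\sigma$ with probability $1/\ell!^2$, and $\ell-1$ is a border of $\tau$ only when $\tau$ is monotone.
\begin{itemize}
\item For $\ell=4$, there are two choices for $\tau$.
\item For $\ell=5$, the permutations with border $3$ consist of two copies of a pattern of length $3$ that share one entry. Each of the four non-monotone patterns gives three of them, so there are $12$ choices.
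\item For $\ell=6$, there are $120$ permutations with border $3$. One with border $4$ is determined by the reduction of its first four entries, which must have border $2$, and by the way its first two entries interleave with its last two. This gives at most $12\cdot6=72$ further choices.
\end{itemize}
By Lemma~\ref{lem:borders}, the proportion of patterns that are not narrow is therefore at most
$$\frac2{4!^2}+\frac{12}{5!^2}+\frac{192}{6!^2}+\sum_{\ell\ge7}\frac1{\ell!}+o(1)<0.00491+o(1).$$
Part (a) now follows from Theorem~\ref{thm:main}. Part (b) follows from (a) and Theorem~\ref{thm:pivot}, since $\gamma<0.16$ and $13/120-0.005>0.1$.
\end{proof}

\section{Open problems}

We believe that the hypothesis of narrowness in Theorem~\ref{thm:main} can be removed.

\begin{conjecture}
The proportion of patterns $\sigma\in\S_m$ for which $\omega_\sigma(0,z)$ is entire tends to $1-\gamma$.
\end{conjecture}

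Our method stops short of this for a specific reason. If $Y$ has to include a cube of dimension $\ell\ge3$, the bound in Lemma~\ref{lem:density} becomes $Cm^{\ell/2}$. We would then need to exclude cancellation among clusters with about $m^{\ell/2}$ occurrences, which is beyond the range of Proposition~\ref{prop:lower}.

Theorem~\ref{thm:main} says nothing about individual short patterns. Corollary~\ref{cor:example} settles some of them, but not $2413$.

\begin{question}
Is there a pattern $\sigma$ without a pivot for which $\omega_\sigma(0,z)$ is entire?
\end{question}

Finally, one would like to know whether $\omega_\sigma(0,z)$ has infinitely many poles whenever it has one. This would imply that none of the counterexamples found here is D-finite.

\end{document}
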